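\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{ath}{Theorem}[section]
\newtheorem{epr}[ath]{Proposition}
\newtheorem{elem}[ath]{Lemma}
\newtheorem{ecor}[ath]{Corollary}
\theoremstyle{definition}
\newtheorem{ere}[ath]{Remark}

\newcommand{\CK}{\mathcal T}
\newcommand{\Pf}{\mathcal P}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\G}{\mathrm G}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lrc}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title{Conformal Killing Forms on Manifolds with Killing Spinors}
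\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the conformal Killing forms of all degrees $2\le p\le n-2$ on Sasaki--Einstein, $6$-dimensional nearly K\"ahler and nearly parallel $\G_2$-manifolds, without assuming compactness: they all come from parallel forms on the metric cone. We also prove a sharp upper bound for the energy of conformal Killing forms on compact positive Einstein manifolds of dimension $n\ge5$. It is attained only when the universal cover carries a real Killing spinor.
\end{abstract}

\subjclass[2020]{53C25, 53C27, 53C29}
\keywords{conformal Killing forms, Killing spinors, Einstein manifolds, invariant $4$-forms}

\maketitle

\section{Introduction}

A $p$-form $\psi$ on a connected Riemannian manifold $(M^n,g)$ is a \emph{conformal Killing form} if, for all tangent vectors $X$,
\begin{equation}\label{eq:twistor}
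 \nabla_X\psi=X\lrc A+X\wedge B,\qquad A:=\frac{d\psi}{p+1},\quad B:=-\frac{\delta\psi}{n-p+1}.
\end{equation}
It is \emph{Killing} if $B=0$ and \emph{$*$-Killing} if $A=0$. In degrees $1$ and $n-1$ these forms correspond to conformal vector fields, so we only consider $2\le p\le n-2$.

Most classification results for \eqref{eq:twistor} rely on a reduction of the Riemannian holonomy, see \cite{BMS,DP,MSK,NS,Se2}. Recently, Moroianu and Semmelmann \cite{MS} proved that $\mathbb S^n$, $\CP^m$ and $\HP^q$ are the only compact simply connected symmetric spaces with a conformal Killing $2$-form which is not Killing. Their work starts from the question of when a conformal Killing form splits into a Killing and a $*$-Killing part.

However, the best known non-parallel solutions live on manifolds with generic holonomy, namely on manifolds with real Killing spinors. By B\"ar's theorem \cite{Bar}, a complete simply connected manifold with such a spinor is a round sphere, a Sasaki--Einstein manifold (possibly $3$-Sasakian), a strict nearly K\"ahler $6$-manifold or a nearly parallel $\G_2$-manifold. The solutions arise as follows \cite{Se1}. Normalize the metric by $\Ric=(n-1)g$, and let $\widehat M=(\R_+\times M,\,dr^2+r^2g)$ be the cone. If $\Psi$ and $\Psi'$ are parallel forms on $\widehat M$ of degrees $p+1$ and $p$, then the pull-back
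\begin{equation}\label{eq:normal}
 \psi=(\partial_r\lrc\Psi+\Psi')|_{\{r=1\}}
\end{equation}
is a conformal Killing form. Following Leitner \cite{Le}, we call such forms \emph{normal}.

It is natural to ask whether there are any others. Naveira and Semmelmann \cite{NaS} showed that there are none of degree $3$ on compact nearly K\"ahler $6$-manifolds, and obtained partial results in degree $2$. On compact Sasakian manifolds, the splitting into Killing and $*$-Killing forms was studied by Yamaguchi \cite{Ya}. We know of no earlier classification on nearly parallel $\G_2$-manifolds. Our main result answers the question in all these geometries and all degrees, and it is purely local.

\begin{ath}\label{thm:main}
Let $(M^n,g)$, $n\ge5$, be a Sasaki--Einstein manifold, a strict nearly K\"ahler $6$-manifold or a nearly parallel $\G_2$-manifold, not necessarily complete, with $\Ric=(n-1)g$. Then every conformal Killing $p$-form with $2\le p\le n-2$ is normal. In particular, it is the sum of a Killing form and a $*$-Killing form.
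\end{ath}

\begin{ecor}\label{cor:list}
Let $(M^n,g)$, $n\ge5$, be a complete simply connected manifold with a non-zero real Killing spinor, other than a round sphere. Its conformal Killing forms of degrees $2,\dots,n-2$ are spanned by the following forms, according to the holonomy group of the cone.
\begin{enumerate}
\item[(i)] $\SU(m+1)$: the forms $(d\eta)^k$ and $\eta\wedge(d\eta)^k$, and the real and imaginary parts of $\Omega$ and $\eta\wedge\Omega$. Here $\eta$ is the contact form and $\Omega$ is the transverse complex volume form.
\item[(ii)] $\Sp(m+1)$: the forms $P(d\eta_1,d\eta_2,d\eta_3)$ and $\sum_a\eta_a\wedge\partial_aP(d\eta_1,d\eta_2,d\eta_3)$. Here $\eta_1,\eta_2,\eta_3$ are the contact forms and $P$ is a homogeneous polynomial.
\item[(iii)] $\G_2$: the forms $\omega$, $d\omega$, $*d\omega$ and $*\omega$, where $\omega$ is the fundamental $2$-form.
\item[(iv)] $\Spin(7)$: the $\G_2$-form $\varphi$ and its Hodge dual.
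\end{enumerate}
\end{ecor}

The proof rests on a rigidity property of arbitrary positive Einstein metrics. Let $q$ be the part of the Weitzenb\"ock curvature operator on forms which is determined by the Weyl tensor $W$.

\begin{ath}\label{thm:criterion}
Let $(M^n,g)$, $n\ge5$, satisfy $\Ric=(n-1)g$. A conformal Killing $p$-form $\psi$ with $2\le p\le n-2$ is normal if and only if $q\psi=0$.
\end{ath}

On compact manifolds, the same computation shows that the geometries of Theorem~\ref{thm:main} are extremal among all Einstein manifolds.

\begin{ath}\label{thm:inequality}
Let $(M^n,g)$, $n\ge5$, be compact with $\Ric=(n-1)g$. Every non-zero conformal Killing $p$-form $\psi$ with $2\le p\le n-2$ satisfies
\begin{equation}\label{eq:inequality}
 \frac{p}{p+1}\|d\psi\|_{L^2}^2+\frac{n-p}{n-p+1}\|\delta\psi\|_{L^2}^2\le p(n-p)\|\psi\|_{L^2}^2 .
\end{equation}
Equality holds if and only if the universal cover of $M$ carries a non-zero real Killing spinor.
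\end{ath}

This estimate is opposite to that of Gallot and Meyer \cite{GM}, which holds when the curvature operator is bounded below by $1$. Here nothing is assumed about the Weyl tensor.

The key step is Proposition~\ref{prop:key}, which computes $\nabla(q\psi)$ without any derivative of the curvature. It gives Theorem~\ref{thm:criterion}, and it then remains to prove $q\psi=0$ in each geometry. In degree $2$ we use an invariant $4$-form, as in \cite{MS}, although ours comes from the cone and acts as a scalar on the algebra containing the curvature instead of its complement. The higher degrees are treated in Section~\ref{sec:higher}.

Our arguments need the Einstein condition. They do not cover non-Einstein Sasakian manifolds or nearly K\"ahler manifolds of higher dimension, and they do not classify the forms for which \eqref{eq:inequality} is strict.

\section{Preliminaries}

Throughout, $n\ge5$, $\Ric=(n-1)g$, $2\le p\le n-2$ and $p':=n-p$. We identify vectors with $1$-forms, and skew-symmetric endomorphisms with $2$-forms. We write $\e_X:=X\wedge\cdot$ and $\iota_X:=X\lrc\cdot$. Indices refer to a local orthonormal frame $\{e_j\}$, and repeated indices are summed. The frame and the vector fields $X,Y$ are taken parallel at the point where we compute.

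\subsection{Curvature operators}

An endomorphism $h$ acts on forms as $\e_{he_k}\iota_k$. With $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$, the curvature acts on forms by
\begin{equation}\label{eq:R}
 R(X,Y)=W(X,Y)+\e_X\iota_Y-\e_Y\iota_X .
\end{equation}
The tensor $W_{ijkl}=\la W(e_i,e_j)e_k,e_l\ra$ is trace-free. Since $g$ is Einstein, it satisfies both Bianchi identities and is divergence-free. We define
\[
 W^+_X:=\e_jW(X,e_j),\qquad W^-_X:=\iota_jW(X,e_j),\qquad q=q(W):=\e_j\iota_iW(e_i,e_j).
\]
The first Bianchi identity and the vanishing of the traces give
\begin{equation}\label{eq:ordered}
\begin{gathered}
 W^+_X=\tfrac12W_{Xkjl}\,\e_j\e_l\iota_k,\qquad
 W^-_X=-W_{Xjkl}\,\e_l\iota_j\iota_k,\\
 q=-\tfrac12W_{ikjl}\,\e_j\e_l\iota_i\iota_k .
\end{gathered}
\end{equation}
Thus $q$ vanishes on $1$-forms, and on $2$-forms it is a non-zero multiple of $W:\Lambda^2\to\Lambda^2$.

Exchanging $\e$ and $\iota$ preserves their anticommutation relations, fixes $W(X,Y)$ and $q$, exchanges $W^+$ with $W^-$, and replaces the degree $k$ by $n-k$. Up to signs, this is the action of the Hodge star. Each identity below therefore has a \emph{dual}, with the same proof. For conformal Killing forms, duality also exchanges $A$ with $B$ and $p$ with $p'$.

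\begin{elem}\label{lem:algebra}
The following identities and their duals hold.
\begin{enumerate}
\item[(a)] $[q,\e_X]=2W^+_X$, \ $W(X,e_j)\e_j=W^+_X$ \ and \ $(W^+_X)^*=-W^-_X$.
\item[(b)] $\e_jW^+_j=W^+_j\e_j=0$, \ $\iota_jW^+_j=-q$ \ and \ $W^+_j\iota_j=q$.
\item[(c)] $\iota_jW^+_X\iota_j=-W^-_X$, and $\iota_jW^+_X\e_j=-(n-k-2)W^+_X$ on $k$-forms.
\item[(d)] $\e_j\,q(\nabla_jW)=0$ \ and \ $\iota_j(\nabla_jW)^+_X=-\frac12q(\nabla_XW)$.
\end{enumerate}
\end{elem}

\begin{proof}
Parts (a) and (b) follow directly from the definitions, \eqref{eq:ordered} and the first Bianchi identity. From \eqref{eq:ordered} we also get
\begin{equation}\label{eq:anti}
 \iota_jW^+_X+W^+_X\iota_j=W_{Xkjl}\,\e_l\iota_k .
\end{equation}
Multiplying the right-hand side on the right by $\iota_j$ gives $-W^-_X$, and multiplying by $\e_j$ gives $2W^+_X$. Since $\iota_j\iota_j=0$ and $\iota_j\e_j=n-k$, this proves (c).

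The first identity in (d) is the second Bianchi identity. For the other one, apply \eqref{eq:anti} to $\nabla_jW$. The right-hand side is then a divergence of $W$, so it vanishes. Using $\nabla_jW_{Xkab}-\nabla_kW_{Xjab}=\nabla_XW_{jkab}$ we obtain
\[
 \iota_j(\nabla_jW)^+_X=-\tfrac12\nabla_jW_{Xkab}\,\e_a\e_b\iota_k\iota_j
 =\tfrac14\nabla_XW_{jkab}\,\e_a\e_b\iota_j\iota_k=-\tfrac12q(\nabla_XW).\qedhere
\]
\end{proof}

\subsection{The cone}

A form on $\widehat M$ is parallel if and only if it can be written as $r^pdr\wedge K+r^{p+1}A$, where $K$ and $A$ are forms on $M$ with
\begin{equation}\label{eq:special}
 \nabla_XK=\iota_XA,\qquad \nabla_XA=-\e_XK,
\end{equation}
see \cite{Se1}. So $\psi$ is normal if and only if $\psi=K+C$, where $(K,A)$ solves \eqref{eq:special} and
\begin{equation}\label{eq:special2}
 \nabla_XC=\e_XB,\qquad \nabla_XB=-\iota_XC .
\end{equation}
In that case $A$ and $B$ are the forms in \eqref{eq:twistor}, and $C=-\frac1pdB$. The decomposition is therefore unique, and being normal is a local property. It is preserved by the Hodge star, which exchanges \eqref{eq:special} and \eqref{eq:special2}.

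The three geometries of Theorem~\ref{thm:main} are those for which $\widehat M$ is Ricci-flat K\"ahler, has a parallel $\G_2$-structure, or has a parallel $\Spin(7)$-structure \cite{Bar}. Along $r=1$, the curvature of $\widehat M$ is $W$, extended by zero in the radial direction. Hence
\[
 W\in\Sym^2\h,\qquad \h=\su(m),\quad \su(3),\quad \g_2\quad\text{respectively},
\]
where $\h$ is the stabilizer of $\partial_r$ in $\su(m+1)$, $\g_2$ or $\mathfrak{spin}(7)$. In the first case $n=2m+1$, and $\h$ acts on the orthogonal complement of the Reeb field $\xi$.

If $\{h_a\}$ is an orthonormal basis of $\h$, then $q=h_a\,W(h_a)$. This formula defines $q$ as a symmetric operator on all tensors, and shows that it commutes with all $\h$-equivariant maps.

\section{The case of Einstein manifolds}

Let $\psi$ be a conformal Killing $p$-form. We set
\[
 \zeta:=q\psi,\qquad C:=-\tfrac1p\,dB,\qquad K:=\psi-C,
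\]
and define $U_X\in\Lambda^{p+1}$ and $V_X\in\Lambda^{p-1}$ by
\begin{equation}\label{eq:UV}
 \nabla_XA=-\e_XK+U_X,\qquad \nabla_XB=-\iota_XC+V_X .
\end{equation}
From $dA=0$, $\delta B=0$ and the definition of $C$ we get
\begin{equation}\label{eq:traces}
 \e_jU_j=0,\qquad \iota_jV_j=0,\qquad \e_jV_j=0 .
\end{equation}

We begin with the classical integrability condition \cite{Ka,Se1,GS}, in the form that we need.

\begin{elem}\label{lem:integrability}
We have
\begin{gather}
 W(X,Y)\psi=\iota_YU_X-\iota_XU_Y+\e_YV_X-\e_XV_Y,\label{eq:I}\\
 p\,U_X=W^+_X\psi,\qquad p\,\iota_jU_j=-\zeta,\qquad pp'\,V_X=p\,W^-_X\psi+\iota_X\zeta .\label{eq:UVW}
\end{gather}
In particular $\delta A=p'K+\frac1p\zeta$, and
\begin{equation}\label{eq:closed}
\begin{split}
 pp'\,W(X,Y)\psi={}&p'(\iota_YW^+_X-\iota_XW^+_Y)\psi+p(\e_YW^-_X-\e_XW^-_Y)\psi\\
 &+(\e_Y\iota_X-\e_X\iota_Y)\,q\psi .
\end{split}
\end{equation}
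\end{elem}

\begin{proof}
Differentiate \eqref{eq:twistor}, skew-symmetrize and insert \eqref{eq:UV}. The terms containing $K$ and $C$ add up to $(\e_X\iota_Y-\e_Y\iota_X)\psi$, so \eqref{eq:R} gives \eqref{eq:I}. Now put $Y=e_j$ and apply $\e_j$ or $\iota_j$. By \eqref{eq:traces} this gives $W^+_X\psi=pU_X$ and $W^-_X\psi=p'V_X+\iota_X\iota_jU_j$. Together with $\iota_jW^+_j=-q$ we obtain \eqref{eq:UVW}. The remaining formulas follow by substitution.
\end{proof}

Next we differentiate this condition. For Killing forms, divergence-free curvature was used in a similar way in \cite{Se2}. Put
\[
 G_X:=\iota_XqA+\e_XqB .
\]

\begin{elem}\label{lem:derivatives}
We have
\begin{gather}
 d\zeta=(p-1)\,qA,\qquad \delta\zeta=-(p'-1)\,qB,\label{eq:dzeta}\\
 \nabla_j(W^+_j\psi)=qA,\qquad \nabla_j(W^-_j\psi)=qB,\label{eq:div1}\\
 \iota_j\nabla_j(W^+_X\psi)=\tfrac12(G_X-\nabla_X\zeta)-(p'-2)W^+_XB,\label{eq:div2}\\
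 \e_j\nabla_j(W^-_X\psi)=\tfrac12(G_X-\nabla_X\zeta)-(p-2)W^-_XA .\label{eq:div3}
\end{gather}
\end{elem}

\begin{proof}
By Lemma~\ref{lem:algebra}(a),
\begin{equation}\label{eq:nablazeta}
 \nabla_X\zeta=q(\nabla_XW)\psi+G_X+2W^-_XA+2W^+_XB .
\end{equation}
Put $X=e_j$ and apply $\e_j$. Parts (b) and (d) of that lemma give $d\zeta=(p+1)qA-2qA$. Since $W$ is divergence-free, (b) also gives
\[
 \nabla_j(W^+_j\psi)=W^+_j(\iota_jA+\e_jB)=qA .
\]
Finally, (c) and (d) give
\[
 \iota_j\nabla_j(W^+_X\psi)=-\tfrac12q(\nabla_XW)\psi-W^-_XA-(p'-1)W^+_XB .
\]
Eliminating $q(\nabla_XW)\psi$ with \eqref{eq:nablazeta} yields \eqref{eq:div2}. The other three identities are dual to these.
\end{proof}

This leads to the main identity.

\begin{epr}\label{prop:key}
Every conformal Killing $p$-form satisfies
\begin{equation}\label{eq:key}
 \nabla_X\zeta+\iota_XqA+\e_XqB+2p\,W^-_XA+2p'\,W^+_XB=0 .
\end{equation}
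\end{epr}

\begin{proof}
Put $Y=e_j$ in \eqref{eq:closed} and apply $\nabla_j$. The left-hand side becomes
\[
 pp'\,W(X,e_j)\nabla_j\psi=pp'(W^-_XA+W^+_XB).
\]
By Lemma~\ref{lem:derivatives}, the three terms on the right-hand side become
\begin{gather*}
 \tfrac{p'}2(G_X-\nabla_X\zeta)-p'(p'-2)W^+_XB-p'\,\iota_XqA,\\
 \tfrac p2(G_X-\nabla_X\zeta)-p(p-2)W^-_XA-p\,\e_XqB,\\
 \nabla_X\zeta-\iota_Xd\zeta+\e_X\delta\zeta=\nabla_X\zeta-(p-1)\iota_XqA-(p'-1)\e_XqB .
\end{gather*}
The left-hand side minus their sum is $\frac{n-2}2$ times the expression in \eqref{eq:key}.
\end{proof}

Consider the $1$-forms
\[
 \theta^+(X):=\la A,W^+_X\psi\ra,\qquad \theta^-(X):=\la B,W^-_X\psi\ra,
\]
and write $|W^\pm\psi|^2:=\sum_j|W^\pm_j\psi|^2$. From \eqref{eq:UV}, \eqref{eq:UVW}, \eqref{eq:div1} and $\iota_jW^+_j=\e_jW^-_j=-q$ we obtain
\begin{equation}\label{eq:theta}
\begin{aligned}
 \dv\theta^+&=\tfrac1p|W^+\psi|^2+\la K,\zeta\ra+\la qA,A\ra,\\
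 \dv\theta^-&=\tfrac1{p'}|W^-\psi|^2-\tfrac1{pp'}|\zeta|^2+\la C,\zeta\ra+\la qB,B\ra .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $\psi$ is normal, then $U=V=0$, and $\zeta=0$ by \eqref{eq:UVW}.

Conversely, suppose that $\zeta=0$. Applying the Hodge star locally, we may assume that $p'\ge3$. By \eqref{eq:dzeta} we have $qA=0$ and $qB=0$, so \eqref{eq:key} reduces to
\[
 p\,W^-_XA+p'\,W^+_XB=0 .
\]
Taking the scalar product with $\psi$ gives $p\,\theta^++p'\theta^-=0$. By \eqref{eq:theta}, the divergence of this equation is
\[
 |W^+\psi|^2+|W^-\psi|^2=0 .
\]
Thus $U=V=0$. Moreover, \eqref{eq:div2} now gives $W^+_XB=0$, because $p'\ne2$.

Set $E_X:=\nabla_XC-\e_XB$. Differentiating $\nabla_XB=-\iota_XC$ and using \eqref{eq:R}, we find
\[
 W(X,Y)B=\iota_XE_Y-\iota_YE_X .
\]
Since $\e_jE_j=dC=0$, it follows that $0=W^+_XB=-(p-1)E_X$. So \eqref{eq:special2} holds. Then $\nabla_XK=\iota_XA$, and \eqref{eq:special} holds as well.
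\end{proof}

\begin{ere}
The theorem fails for $n=4$. The non-parallel conformal Killing $2$-forms on $\CP^2$ described in \cite{MSK} can be chosen anti-self-dual, so they are annihilated by $q$. They are not normal, since the cone over $\CP^2$ has holonomy $\mathrm{SO}(5)$.
\end{ere}

\begin{epr}\label{prop:integral}
If $M$ is compact, then
\[
 (n-1)\int_M\la\zeta,\psi\ra=-\int_M\Big(\frac{p-1}p|W^+\psi|^2+\frac{p'-1}{p'}|W^-\psi|^2+\frac1{pp'}|\zeta|^2\Big).
\]
\end{epr}

\begin{proof}
By \eqref{eq:dzeta} and Lemma~\ref{lem:integrability},
\begin{align*}
 (p-1)\int_M\la qA,A\ra&=\int_M\la\zeta,\delta A\ra=\int_M\Big(p'\la\zeta,K\ra+\frac1p|\zeta|^2\Big),\\
 (p'-1)\int_M\la qB,B\ra&=-\int_M\la\zeta,dB\ra=p\int_M\la\zeta,C\ra .
\end{align*}
Now integrate $(p-1)\dv\theta^++(p'-1)\dv\theta^-$ using \eqref{eq:theta}. Both $\la K,\zeta\ra$ and $\la C,\zeta\ra$ appear with coefficient $n-1$, and $|\zeta|^2$ appears with coefficient $\frac1p-\frac{p'-1}{pp'}=\frac1{pp'}$. Since $K+C=\psi$, the formula follows.
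\end{proof}

\section{The invariant 4-form}\label{sec:four}

In this section and the next one, $M$ is as in Theorem~\ref{thm:main}. In each case the cone has a parallel $4$-form
\[
 \widehat\Phi=r^3dr\wedge\varphi+r^4\Phi,
\]
namely the square of the K\"ahler form, the Hodge dual of the $\G_2$-form, or the Cayley form. Contraction with $\widehat\Phi$ defines an endomorphism of $\Lambda^2$, which acts as a non-zero scalar $c$ on $\su(m+1)$, $\g_2$ or $\mathfrak{spin}(7)$ respectively. This is the familiar instanton condition, see \cite{HN}. The elements of $\h$ have no radial component. Hence, for all $h\in\h$,
\begin{equation}\label{eq:four}
 h\cdot\varphi=0,\qquad h\lrc\varphi=0,\qquad h\lrc\Phi=c\,h,\qquad\text{and}\qquad\nabla_X\varphi=\iota_X\Phi .
\end{equation}

\begin{epr}\label{prop:two}
If $p=2$, then $\zeta=0$.
\end{epr}

\begin{proof}
By \eqref{eq:UVW} and Lemma~\ref{lem:algebra}(a) we have $2p'V_X=q(\iota_X\psi)=0$. So \eqref{eq:I} reads
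\[
 t(X,Y,S,T):=(W(X,Y)\psi)(S,T)=U_X(Y,S,T)-U_Y(X,S,T).
\]
The relation $\e_jU_j=0$ then says that $t(X,Y,S,T)=-t(S,T,X,Y)$. As a $2$-form in its first two arguments, $t$ lies in $\h$, because $W\in\Sym^2\h$. The same is therefore true for the last two arguments, that is, $W(X,Y)\psi\in\h$.

Consider the $1$-form $\alpha:=\psi\lrc\varphi$, given by $\alpha(Y)=\la\psi,\iota_Y\varphi\ra$. By \eqref{eq:four},
\[
 W(X,Y)\alpha=(W(X,Y)\psi)\lrc\varphi=0 .
\]
Thus $W(e_a,\alpha)=0$, and taking the divergence gives $W(e_a,\nabla_a\alpha)=0$. For $h:=W(X,Y)\in\h$, this means that $h_{ab}(\nabla_a\alpha)(e_b)=0$. On the other hand,
\[
 (\nabla_a\alpha)(e_b)=\la A,\e_a\iota_b\varphi\ra+\la B,\iota_a\iota_b\varphi\ra+\la\psi,\iota_b\iota_a\Phi\ra .
\]
After contraction with $h_{ab}$, the first two terms vanish by \eqref{eq:four}, and the third equals $2c\la\psi,h\ra$. So $\psi$ is orthogonal to the image of $W$. Hence $W(\psi)=0$ and $\zeta=0$.
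\end{proof}

\section{Forms of higher degree}\label{sec:higher}

We now assume that $p\ge3$ and $p'\ge3$.

\subsection{Sasaki--Einstein manifolds}

The following argument is pointwise. Its second half is a comparison of types, as in the K\"ahler case \cite{MSK,NS}.

\begin{epr}\label{prop:sasaki}
If $M$ is Sasaki--Einstein, then $\zeta=0$.
\end{epr}

\begin{proof}
Let $H:=\xi^\perp$, and denote the component of a form in $\Lambda^*H$ by a superscript $0$. Since $W(\xi,\cdot)=0$, \eqref{eq:UVW} gives $U_\xi=0$ and $pp'V_\xi=\iota_\xi\zeta$. For $X\in H$ and $Y=\xi$, equation \eqref{eq:I} becomes
\[
 \iota_\xi U_X+\e_\xi V_X-\e_XV_\xi=0 .
\]
The first and third terms lie in $\Lambda^*H$, so $V^0_X=0$. The component of \eqref{eq:I} in $\Lambda^*H$ is therefore
\begin{equation}\label{eq:horizontal}
 W(X,Y)\psi^0=\iota_YU^0_X-\iota_XU^0_Y,\qquad X,Y\in H .
\end{equation}

Let $\{f_j\}$ be a unitary basis of $H^{1,0}$, and put
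\[
 u':=\iota_{\bar f_j}U^0_{f_j},\qquad u'':=\iota_{f_j}U^0_{\bar f_j}.
\]
By \eqref{eq:UVW} we have $\zeta^0=-p(u'+u'')$. Since $W\in\Sym^2\su(m)$, we have $W(f_j,\bar f_j)=0$, and \eqref{eq:horizontal} gives $u'=u''$.

We also have $W(X,Y)=0$ for $X,Y\in H^{1,0}$. For $X,Y,T\in H^{1,0}$, the expression $\iota_T\iota_YU^0_X$ is thus symmetric in $X,Y$ and skew-symmetric in $Y,T$, so it vanishes. Hence $u'$ vanishes as soon as two of its arguments are of type $(1,0)$. By conjugation, $u''$ vanishes as soon as two of its arguments are of type $(0,1)$. Since $p\ge3$, it follows that $u'=u''=0$, and so $\zeta^0=0$.

The same argument applies to $*\psi$, which has degree $p'\ge3$. It gives $(*\zeta)^0=0$, that is, $\iota_\xi\zeta=0$.
\end{proof}

\subsection{Nearly K\"ahler manifolds}

Here $n=6$ and $p=p'=3$. Let $J$ be the almost complex structure and $\omega$ the fundamental form. Then $\vartheta:=\nabla\omega$ is the real part of a complex volume form. Under $\SU(3)$ we have
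\[
 \Lambda^2\cong\Lambda^4\cong\mathbf1\oplus\mathbf6\oplus\mathbf8,\qquad
 \Lambda^3=\R\vartheta\oplus\R{*\vartheta}\oplus(\omega\wedge\Lambda^1)\oplus\Lambda^3_{12},
\]
where $\Lambda^3_{12}$ consists of the primitive forms of type $(2,1)+(1,2)$.

Let $\Sym^-$ be the irreducible $12$-dimensional module of symmetric endomorphisms which anticommute with $J$. The stabilizer of $\vartheta$ in $\mathfrak{gl}(6,\R)$ is $\mathfrak{sl}(3,\mathbb C)$, which commutes with $J$. So $S\mapsto S\cdot\vartheta$ is injective on $\Sym^-$, and is therefore an isomorphism onto $\Lambda^3_{12}$.

\begin{epr}\label{prop:nk}
If $M$ is nearly K\"ahler of dimension $6$, then $\zeta=0$.
\end{epr}

\begin{proof}
Let $\chi=\omega\wedge\alpha$ be the component of $\psi$ in $\omega\wedge\Lambda^1$. We first show that $W(X,Y)\alpha=0$.

At a given point, the space of $3$-forms which solve the linear equation \eqref{eq:closed} is invariant under the Hodge star. It is also invariant under the action of $J$, because $e^{tJ}$ preserves $W$. Now $*$ acts with opposite eigenvalues on $\omega\wedge\Lambda^{1,0}$ and on the primitive $(2,1)$-forms. The joint eigenspaces of $J$ and $*$ thus separate $\omega\wedge\Lambda^1$ from the other summands, and $\chi$ itself solves \eqref{eq:closed}.

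We have $q\chi=\omega\wedge q\alpha=0$. Taking the scalar product of \eqref{eq:closed} with $W(X,Y)\chi$ and summing over a frame, we get
\begin{equation}\label{eq:norms}
 \sum_{i<j}|W(e_i,e_j)\chi|^2=\tfrac13|W^+\chi|^2+\tfrac13|W^-\chi|^2 .
\end{equation}
Set $w:=\sum_{i<j}|W(e_i,e_j)\alpha|^2$. Since $|\omega\wedge\beta|^2=2|\beta|^2$ for $1$-forms $\beta$, the left-hand side equals $2w$.

By \eqref{eq:ordered} we have $W^+_X\chi=\omega\wedge W(X,\alpha)$, and $|\omega\wedge h|=|h|$ for $h\in\su(3)$. Hence $|W^+\chi|^2=w$. Since $*\chi=\pm\omega\wedge J\alpha$, we also have $|W^-\chi|^2=|W^+{*\chi}|^2=w$. So \eqref{eq:norms} reads $2w=\frac23w$, and $w=0$.

Taking the divergence of $W(e_a,X,\alpha,Y)=0$ now gives $W(e_a,X,\nabla_a\alpha,Y)=0$. On $2$-tensors we have $(qT)(X,Y)=2W(e_a,X,e_b,Y)\,T(e_a,e_b)$, so this says that
\[
 q(\nabla\alpha)=0 .
\]
Differentiating $2\alpha(Y)=\la\psi,\omega\wedge Y\ra$, we obtain
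\[
 2(\nabla_X\alpha)(Y)=\la\iota_XA+\e_XB,\omega\wedge Y\ra+\la\psi,\e_Y\iota_X\vartheta\ra .
\]
By Schur's Lemma, $A\in\Lambda^4$ and $B\in\Lambda^2$ do not contribute to the component of $\nabla\alpha$ in $\Sym^-$. Thus $2\la\nabla\alpha,S\ra=\la\psi,S\cdot\vartheta\ra$ for all $S\in\Sym^-$. Replacing $S$ by $qS$ gives
\[
 0=2\la q(\nabla\alpha),S\ra=\la\psi,q(S\cdot\vartheta)\ra=\la\zeta,S\cdot\vartheta\ra .
\]
So $\zeta$ is orthogonal to $\Lambda^3_{12}$. But $\zeta$ lies in $\Lambda^3_{12}$, since $q$ vanishes on the other summands of $\Lambda^3$. Hence $\zeta=0$.
\end{proof}

\subsection{Nearly parallel $\G_2$-manifolds}

By Hodge duality it suffices to take $p=3$. We use the standard decompositions (see for instance \cite{Br})
\begin{gather*}
 \Lambda^2=\Lambda^2_7\oplus\g_2,\qquad \Lambda^3=\R\varphi\oplus\Lambda^3_7\oplus\Lambda^3_{27},\\
 \g_2\otimes\mathbf7=\mathbf7\oplus\mathbf{27}\oplus\mathbf{64},\qquad
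 \g_2\otimes\mathbf{27}=\mathbf7\oplus\mathbf{14}\oplus\mathbf{27}\oplus\mathbf{64}\oplus\mathbf{77}\oplus\mathbf{189}.
\end{gather*}
Let $z_0,z_1,z_2,z_3,\bar z_1,\bar z_2,\bar z_3$ be a basis of weight vectors of the complexified tangent space. Here $z_0$ has weight $0$, $z_i$ has weight $\lambda_i$, and $\lambda_1+\lambda_2+\lambda_3=0$. A $3$-form of weight $-2\lambda_i$ lies in the complexification of $\Lambda^3_{27}$, since this is not a weight of the other two summands.

\begin{epr}\label{prop:g2}
If $M$ is a nearly parallel $\G_2$-manifold, then $\zeta=0$.
\end{epr}

\begin{proof}
Define $t\in\g_2\otimes\Lambda^3$ by $t(X,Y):=W(X,Y)\psi$, and let $t_{27}$ be its isotypic component of type $\mathbf{27}$. Since $q$ vanishes on $\R\varphi$ and on $\Lambda^3_7\cong\Lambda^1$, the form $\zeta$ lies in $\Lambda^3_{27}$. It is an equivariant contraction of $t$, so it suffices to prove that $t_{27}=0$.

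The component of $t$ in $\g_2\otimes\Lambda^3_7$ corresponds to a tensor $W(\cdot,\cdot)\alpha\in\g_2\otimes\Lambda^1$. By the Bianchi identity, this tensor is in the kernel of the wedge product $\g_2\otimes\Lambda^1\to\Lambda^3$. The wedge product is non-zero on the unique copy of $\mathbf{27}$, because it maps $(z_1\wedge\bar z_2)\otimes z_3$ to a non-zero form of weight $-2\lambda_2$. So this component does not contribute to $t_{27}$. As $\mathbf{27}$ occurs only once in $\g_2\otimes\Lambda^3_{27}$, we conclude that
\[
 t_{27}(X,Y)=t_\chi(X,Y):=\pi(X\wedge Y)\cdot\chi
\]
for some $\chi\in\Lambda^3_{27}$, where $\pi:\Lambda^2\to\g_2$ is the orthogonal projection.

Extend all tensors complex linearly. By \eqref{eq:I}, the tensor $t$ satisfies
\begin{equation}\label{eq:isotropic}
 t(X,Y)(X,Y,T)=0
\end{equation}
whenever $X,Y$ span a totally isotropic plane and $T$ is orthogonal to this plane. The tensors with this property form a $\G_2$-module, so $t_\chi$ satisfies \eqref{eq:isotropic} too. The set of all $\chi$ for which this happens is a submodule of the irreducible module $\Lambda^3_{27}$. It remains to check that this submodule is proper.

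Take $X=z_1$, $Y=z_2$ and $T=z_0$. The form $z_1\wedge z_2$ has weight $-\lambda_3$. It does not lie in $\Lambda^2_7$, whose vectors of this weight are the multiples of $\bar z_3\lrc\varphi$ and have rank $4$. Hence $\pi(z_1\wedge z_2)$ is a non-zero root vector for the short root $-\lambda_3$. It annihilates $z_1$ and $z_2$, and it maps $z_0$ to a non-zero multiple of $\bar z_3$. So \eqref{eq:isotropic} for $t_\chi$ implies
\[
 \chi(z_1,z_2,\bar z_3)=0 .
\]
This does not hold for all $\chi\in\Lambda^3_{27}$, because $z_1\wedge z_2\wedge\bar z_3$ has weight $-2\lambda_3$. The submodule is therefore zero, and $t_{27}=0$.
\end{proof}

\section{The classification}

\subsection{Proof of Theorem \ref{thm:main}}

If $p=2$ or $p'=2$, then $q\psi=0$ by Proposition~\ref{prop:two} and Hodge duality. In the other degrees, $q\psi=0$ by Propositions~\ref{prop:sasaki}, \ref{prop:nk} and \ref{prop:g2}. So $\psi$ is normal by Theorem~\ref{thm:criterion}. By \eqref{eq:special} and \eqref{eq:special2}, it is the sum of the Killing form $K$ and the $*$-Killing form $C$. \qed

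\medskip
Let $\CK^p$ and $\Pf^p$ denote the spaces of conformal Killing and of parallel $p$-forms. Since the decomposition $\psi=K+C$ is unique, \eqref{eq:normal} gives an isomorphism
\begin{equation}\label{eq:iso}
 \CK^p(M)\cong\Pf^{p+1}(\widehat M)\oplus\Pf^p(\widehat M),\qquad 2\le p\le n-2 .
\end{equation}

\subsection{Proof of Corollary \ref{cor:list}}

Rescale the metric so that $\Ric=(n-1)g$. By \cite{Bar}, the holonomy group of $\widehat M$ is one of the four groups in the statement, and Theorem~\ref{thm:main} applies. In view of \eqref{eq:iso}, we only need the invariant forms of these groups.

For $\SU(m+1)$ they are spanned by the powers of the K\"ahler form and the real and imaginary parts of the complex volume form. For $\Sp(m+1)$ they are the polynomials in the three K\"ahler forms \cite{Fu}. Each of these K\"ahler forms is $r\,dr\wedge\eta+\frac12r^2d\eta$ for the corresponding contact form $\eta$. Apart from constants and volume forms, $\G_2$ has one invariant form in each of the degrees $3$ and $4$, and $\Spin(7)$ has only the Cayley form. Inserting these forms into \eqref{eq:normal} gives the list. \qed

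\subsection{Proof of Theorem \ref{thm:inequality}}

By Lemma~\ref{lem:integrability} and the definition of $C$,
\[
 p\,\delta A-p'\,dB=pp'\,\psi+\zeta .
\]
Taking the $L^2$-product with $\psi$, we get
\[
 \frac p{p+1}\|d\psi\|_{L^2}^2+\frac{p'}{p'+1}\|\delta\psi\|_{L^2}^2=pp'\|\psi\|_{L^2}^2+\int_M\la\zeta,\psi\ra .
\]
By Proposition~\ref{prop:integral}, the last integral is non-positive, and it vanishes if and only if $\zeta=0$. This proves \eqref{eq:inequality}. By Theorem~\ref{thm:criterion}, equality holds exactly when $\psi$ is normal.

Let $N$ be the universal cover of $M$. If $N$ has a non-zero real Killing spinor, then by \cite{Bar} it is either a round sphere, where $q=0$, or one of the manifolds of Theorem~\ref{thm:main}. In both cases $\zeta=0$, and equality holds.

Conversely, suppose that $\psi\ne0$ is normal. Then the Ricci-flat cone $\widehat N$ has a non-zero parallel form of degree $p$ or $p+1$, so its holonomy group is not $\mathrm{SO}(n+1)$. By Gallot's theorem \cite{Ga}, the cone over the compact manifold $N$ is flat or irreducible. Berger's list thus leaves the trivial group, $\SU(m+1)$, $\Sp(m+1)$, $\G_2$ and $\Spin(7)$. In each case $\widehat N$ has a non-zero parallel spinor, which restricts to a real Killing spinor on $N$ by \cite{Bar}. \qed

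\end{document}
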